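\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LinRel}{\mathsf{LinRel}}
\newcommand{\LagRel}{\mathsf{LagRel}}
\newcommand{\AffLagRel}{\mathsf{AffLagRel}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\PMat}{\mathsf{PMat}}
\newcommand{\CPM}{\mathsf{CPM}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{A Short Proof that Stabilizer Circuits are Lagrangian Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
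Lagrangian relations model constrained linear mechanical systems. Comfort and
Kissinger showed that, over any field, they are generated by doubled linear
relations and discard maps. They also showed that, for an odd prime $p$, the
prop of affine Lagrangian relations over $\F_p$ is isomorphic to the prop of
qudit stabilizer circuits modulo invertible scalars.

We give short, self-contained proofs of both theorems. The first comes from
writing a symmetric matrix as a sum of rank one matrices. For the second, we
embed both props in the same prop of matrices, sending a circuit to its Wigner
matrix and a relation to its indicator matrix. The two embeddings have the same
image, and this only has to be checked on generators.
\end{abstract}

Affine Lagrangian relations are a common semantics for electrical
circuits~\cite{BF}, Spekkens' toy theory~\cite{Spekkens} and stabilizer quantum
theory. The last connection is the theorem of Comfort and Kissinger~\cite{CK}
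that, for every odd prime $p$, there is an isomorphism of props
\[
\AffLagRel_{\F_p}\;\cong\;\Stab_p .
\]
Their proof begins with Gross's bijection between stabilizer states and affine
Lagrangian subspaces~\cite{Gross}, and extends it to all processes by bending
wires. The hard step is then to show that this bijection respects composition.
Composition includes postselection, so two nonzero circuits can compose to zero,
and two nonempty relations can compose to the empty one.

We remove this step by starting from two maps which are already functors. Let
$\PMat_{p^2}$ be the prop of complex matrices indexed by points of phase space,
modulo invertible scalars, and consider
\[
\Stab_p\;\xrightarrow{\ \W\ }\;\PMat_{p^2}\;\xleftarrow{\ \I\ }\;\AffLagRel_{\F_p}.
\]
Here $\W(T)$ is the matrix of $\rho\mapsto T\rho T^\dagger$ in the basis of
phase-point operators, and $\I(R)$ is the $0/1$ matrix of the relation $R$. The
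first is a functor because writing linear maps in a basis preserves composition.
The second is a functor because the cosets of a subspace all have the same size.
Both are faithful, so Theorem~\ref{thm:stab} follows once each generator on
either side is matched with a morphism on the other. The proof uses no stabilizer
groups, no generation theorem for the Clifford group, no Stone--von Neumann
theorem, no quadratic Gauss sums and no diagram rewriting.

The other main result of~\cite{CK} is that Lagrangian relations over any field
are generated by \emph{pure} relations $V^\perp\oplus V$ and \emph{discards}
$d_a$. It is proved there by Gaussian elimination with symplectic gates, followed
by an Euler decomposition of the Fourier transform. In Theorem~\ref{thm:pure} we
instead write down a purification of any given relation directly. The description
by the CPM construction over prime fields is then Corollary~\ref{cor:cpm}. Both
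of our proofs rest on one elementary normal form, Lemma~\ref{lem:normal}.

\paragraph{Related work.}
As noted in~\cite{BC}, the symplectic representation of stabilizer maps also
appears in Neretin's treatment of Gaussian operators over finite
fields~\cite[Ch.~9]{Neretin}. Complete equational theories are known for
stabilizer circuits~\cite{BoothCarette,Poor} and for Lagrangian
relations~\cite{GSA}, and the isomorphism underlies recent work such
as~\cite{BC,CdF}.

The ingredients of our argument are known, and we prove each in the form we need.
Phase-point operators go back to Wootters~\cite{Wootters}, and their Clifford
covariance (Lemma~\ref{lem:clifford}) is in Gross~\cite{Gross}. Van de
Wetering~\cite{vdW} showed that quasiprobability representations of channels are
faithful monoidal functors, which is the idea of Lemma~\ref{lem:wigner}. The
closest work is that of Spekkens~\cite{Spekkens}, Catani and Browne~\cite{CB},
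and Schmid, Du, Selby and Pusey~\cite{SDSP}. These authors use the Wigner
function to identify stabilizer theory with the toy theory as operational
theories, and~\cite{SDSP} stresses that it preserves sequential and parallel
composition. Lemma~\ref{lem:count} is the counting argument behind the familiar
link between linear relations and the phase-free ZX-calculus~\cite{Zanasi}.
Lemma~\ref{lem:normal} is the classical description of a Lagrangian subspace by a
generating function~\cite{LST}, and diagrammatic versions of it are used
in~\cite{Poor,GSA}. Our contribution is to obtain the isomorphism of props as an
equality of two images, and the purification from a rank one decomposition. We
are not aware of earlier proofs along these lines.

\section{Linear and affine relations}

Throughout, $k$ is a field, vectors are columns, and $x\cdot z$ is the dot
product. A morphism of props is a strict symmetric monoidal functor which is the
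identity on objects. Its image is therefore a subprop.

\begin{definition}
The prop $\LinRel_k$ of {\bf linear relations} has the subspaces
$V\subseteq k^n\oplus k^m$ as morphisms $n\to m$, with relational composition and
direct sum. The {\bf orthogonal complement} of $V$ is
\[
V^\perp:=\{(x,x') : x\cdot z=x'\cdot z'\text{ for all }(z,z')\in V\}.
\]
For $n=0$ this is the usual orthogonal complement of a subspace of $k^m$.
\end{definition}

\begin{definition}
An {\bf affine relation} $R$ between two vector spaces is either empty or a
translate of a subspace $R_0$ of their direct sum. If the spaces are finite, its
{\bf indicator matrix} $\I(R)$ has $(v,u)$ entry $1$ when $(u,v)\in R$, and $0$
otherwise.
\end{definition}

For complex matrices, we write $A\propto B$ when $A=cB$ for some $c\neq0$.

\begin{lemma}\label{lem:count}
Composable affine relations between finite vector spaces satisfy
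$\I(R')\,\I(R)\propto\I(R'\circ R)$.
\end{lemma}

\begin{proof}
We may assume that $R$ and $R'$ are nonempty. The $(w,u)$ entry of the product
counts the $v$ with $(u,v)\in R$ and $(v,w)\in R'$. If $(u,w)\notin R'\circ R$,
there are none. Otherwise they form a coset of
$K=\{v:(0,v)\in R_0,\ (v,0)\in R'_0\}$. So the product is
$|K|\,\I(R'\circ R)$.
\end{proof}

\section{Lagrangian relations}

The phase space of $n$ wires is $E_n:=k^n\oplus k^n$, with the symplectic form
\[
\omega\big((x,z),(x',z')\big):=x\cdot z'-z\cdot x'.
\]
We identify $E_n\oplus E_m$ with $E_{n+m}$ by grouping the $x$'s together and the
$z$'s together.

\begin{definition}
A subspace of a symplectic space is {\bf Lagrangian} if it has half the dimension
and the form vanishes on it. The prop $\LagRel_k$ of {\bf Lagrangian relations}
has as morphisms $n\to m$ the Lagrangian subspaces of
$(E_n\oplus E_m,\,-\omega\oplus\omega)$, with relational composition and direct
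sum.\footnote{That this is a prop is classical; see for
example~\cite{BF}. We recall why composites are Lagrangian. A subspace $\Lambda$
is Lagrangian exactly when it equals its symplectic orthogonal $\Lambda^\omega$.
Given $R:n\to m$ and $R':m\to l$, give $E_n\oplus E_m\oplus E_m\oplus E_l$ the
form with signs $-,+,-,+$. Then $\Lambda=R\times R'$ is Lagrangian, and
$K=\{(u,v,v,w)\}$ contains $K^\omega=\{(0,v,v,0)\}$. The subspace
$J=(\Lambda\cap K)+K^\omega$ satisfies $J^\omega=(\Lambda+K^\omega)\cap K=J$. So
its image in $K/K^\omega=E_n\oplus E_l$, which is $R'\circ R$, is Lagrangian.}
\end{definition}

Every linear relation $V$ gives a {\bf pure} Lagrangian relation
\[
L(V):=V^\perp\oplus V=\{((x,z),(x',z')) : (x,x')\in V^\perp,\ (z,z')\in V\}.
\]
A relation $R:n\to m$ can be {\bf curried} into the state $0\to m+n$ given by
\[
\widehat R:=\{(\xi,\zeta) : \xi=(x',-x),\ \zeta=(z',z),\ ((x,z),(x',z'))\in R\}.
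\]
The sign ensures that $\widehat R$ is a Lagrangian subspace of $E_{m+n}$ exactly
when $R$ is a Lagrangian relation. Currying is undone by the {\bf cap}
$\epsilon_n:=\{((-x,z),(x,z))\}\subseteq E_n\oplus E_n$, regarded as a Lagrangian
relation $2n\to0$:
\begin{equation}\label{eq:uncurry}
R=(1_m\oplus\epsilon_n)\circ(\widehat R\oplus 1_n).
\end{equation}

\begin{lemma}\label{lem:normal}
For every Lagrangian subspace $\Lambda\subseteq E_N$, there are a subspace
$U\subseteq k^N$ and a symmetric matrix $Q$ such that
\[
\Lambda=\{(\xi,\zeta) : \zeta\in U,\ \xi-Q\zeta\in U^\perp\}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the projection of $\Lambda$ to the second summand. For
$(\xi,\zeta),(\xi',\zeta')\in\Lambda$ we have $\xi\cdot\zeta'=\xi'\cdot\zeta$.
The left side does not involve $\xi'$ and the right side does not involve $\xi$.
So the common value depends only on $\zeta$ and $\zeta'$, and it is a symmetric
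bilinear form on $U$. Extend this form to $k^N$, by zero on a complement of $U$,
and let $Q$ be its matrix. Then $(\xi-Q\zeta)\cdot\zeta'=0$ for all
$\zeta'\in U$, so $\Lambda$ is contained in the displayed subspace. Both have
dimension $N=\dim U+\dim U^\perp$.
\end{proof}

\section{Purifying Lagrangian relations}

For $a\in k$, the {\bf discard} $d_a:1\to0$ is the Lagrangian relation
$\{(x,z):x+az=0\}$.

\begin{theorem}\label{thm:pure}
Over any field $k$, every Lagrangian relation $R:n\to m$ has the form
\[
R=(1_m\oplus d_{a_1}\oplus\dots\oplus d_{a_r})\circ L(V)
\]
for a linear relation $V:n\to m+r$ and $a_1,\dots,a_r\in k$. In particular, the
pure relations and the discards generate $\LagRel_k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:normal} to $\widehat R$, writing $\xi=(x',-x)$ and
$\zeta=(z',z)$ as above. In any characteristic, the symmetric matrices are
spanned by the $cc^T$ with $c$ of the form $e_j$ or $e_j+e_l$. So we can write
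$Q=\sum_{i=1}^r a_i\,c_ic_i^T$. Put
\[
V:=\big\{\big(z,\ (z',\,c_1\cdot\zeta,\dots,c_r\cdot\zeta)\big):\zeta\in U\big\}.
\]
By definition, $(x,(x',y_1,\dots,y_r))$ lies in $V^\perp$ exactly when
$\xi+\sum_i y_ic_i\in U^\perp$. The discards impose $y_i=-a_i\,(c_i\cdot\zeta)$,
which gives $\sum_iy_ic_i=-Q\zeta$. The composite is therefore cut out by
$\zeta\in U$ and $\xi-Q\zeta\in U^\perp$, so it is $R$.
\end{proof}

The discard $d_0$ is pure, and $d_a=d_0\circ S_a$ for the shear
$S_a(x,z)=(x+az,z)$. Hence the pure relations and the shears also generate
$\LagRel_k$, which gives the other generating set of~\cite{CK}.

Following~\cite{CK}, let $\CPM[\LinRel_k]$ be Selinger's CPM
construction~\cite{Selinger} with $(-)^\perp$ as conjugation. This is the prop of
relations generated by the $V^\perp\oplus V$ and the single cap $d_1$.

\begin{corollary}\label{cor:cpm}
For every prime $p$, we have $\LagRel_{\F_p}=\CPM[\LinRel_{\F_p}]$.
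\end{corollary}

\begin{proof}
Every element of $\F_p$ is a sum of $1$'s. By repeating the vectors $c_i$ in the
previous proof, we can take every $a_i$ to be $1$.
\end{proof}

\section{Affine Lagrangian relations}

\begin{definition}
The prop $\AffLagRel_k$ of {\bf affine Lagrangian relations} has as morphisms the
translates of Lagrangian relations, together with the empty relations.
\end{definition}

These are closed under composition, since a nonempty composite $R'\circ R$ is a
translate of $R'_0\circ R_0$. An {\bf affine symplectomorphism} is a map
$u\mapsto gu+b$ on $E_n$, where $g$ is linear and preserves $\omega$. We identify
it with its graph, which is an affine Lagrangian relation. We shall use four
kinds:
\[
\tau_b(u)=u+b,\qquad P_M(x,z)=(M^{-T}x,\,Mz),\qquad
S_Q(x,z)=(x+Qz,\,z),\qquad F(x,z)=(z,-x).
\]
Here $M$ is invertible, $Q$ is symmetric, and $F$ acts on one wire. We also need
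the state $o:=\{(x,0):x\in k\}:0\to1$ and its converse $o^\circ:1\to0$.

\begin{lemma}\label{lem:gens}
The prop $\AffLagRel_k$ is generated by the $\tau_b$, $P_M$ and $S_Q$, together
with $F$, $o$ and $o^\circ$.
\end{lemma}

\begin{proof}
We first build every state. Take $U$ and $Q$ as in Lemma~\ref{lem:normal}, and
let $r=\dim U$. Then $(F\circ o)^{\oplus r}\oplus o^{\oplus(N-r)}$ is the state
$U_0^\perp\oplus U_0$, where $U_0=k^r\oplus0$. If $MU_0=U$, then $P_M$ carries
this to $U^\perp\oplus U$. Next $S_Q$ carries it to $\Lambda$, and $\tau_b$ to
any translate of $\Lambda$. Empty states arise by tensoring with the empty scalar
$o^\circ\circ\tau_{(0,1)}\circ o$.

The converse of each generator is a generator, except that $F^{-1}=F^3$. So we
also obtain every effect, including $\epsilon_n$. Now
use~\eqref{eq:uncurry}.
\end{proof}

\begin{remark}
It follows that $\AffLagRel_k$ is generated by $\LagRel_k$ and the translations,
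which is the definition used in~\cite{CK}. As observed there, the one affine
state $\{(1,z):z\in k\}$ suffices. Indeed, feeding it to the second input of
$L(\{((z,az),z):z\in k\})$ gives $\tau_{(a,0)}$, and
$F^{-1}\circ\tau_{(a,0)}\circ F=\tau_{(0,a)}$.
\end{remark}

\subsection{Stabilizer circuits and Wigner matrices}

From now on $k=\F_p$ for an odd prime $p$, and $\chi(a):=e^{2\pi ia/p}$. Halves
are taken in $\F_p$. Let $\PMat_q$ be the prop whose morphisms $n\to m$ are the
complex $q^m\times q^n$ matrices modulo $\propto$, with the Kronecker product as
tensor. We index $\PMat_p$ by the vectors $t\in\F_p^n$, and $\PMat_{p^2}$ by the
points $u\in E_n$.

Indicator matrices preserve identities, symmetries and tensor products, and
distinct $0/1$ matrices are never proportional. So Lemma~\ref{lem:count} says
that
\begin{equation}\label{eq:I}
\I:\AffLagRel_{\F_p}\to\PMat_{p^2}\quad\text{is a faithful morphism of props.}
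\end{equation}

\begin{definition}
The {\bf Weyl operators} on $n$ qudits are
\[
D_{(x,z)}:=\sum_{t}\chi(x\cdot t)\,\ket{t+z/2}\bra{t-z/2},
\qquad\text{and satisfy}\qquad D_vD_w=\chi(\omega(v,w)/2)\,D_{v+w}.
\]
The {\bf Pauli group} consists of the $\pm\chi(a)D_w$, and a {\bf Clifford
operator} is a unitary which normalizes it. The prop $\Stab_p$ is the subprop of
$\PMat_p$ generated by all Clifford operators, $\ket0$ and $\bra0$.
\end{definition}

\begin{definition}
The {\bf phase-point operator} at $u=(x,z)\in E_n$ is
\begin{equation}\label{eq:A}
A_u:=p^{-n}\sum_{w\in E_n}\chi(\omega(u,w))\,D_w
   =\sum_{s\in\F_p^n}\chi(x\cdot s)\,\ket{z+s/2}\bra{z-s/2}.
\end{equation}
\end{definition}

To get the second expression, put $w=(y,s)$ and sum over $y$. Fourier inversion
in $x$ recovers every matrix unit from the $A_u$. Hence the $p^{2n}$ operators
$A_u$ are a basis of the $p^n\times p^n$ matrices, and so are the $D_w$.
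Moreover, $A_{u\oplus v}=A_u\otimes A_v$.

\begin{definition}
The {\bf Wigner matrix} $\W(T)$ of any complex $p^m\times p^n$ matrix $T$ is
defined by
\[
TA_uT^\dagger=\sum_{v\in E_m}\W(T)_{v,u}\,A_v\qquad(u\in E_n).
\]
\end{definition}

\begin{lemma}\label{lem:wigner}
$\W$ is a faithful morphism of props $\PMat_p\to\PMat_{p^2}$.
\end{lemma}

\begin{proof}
Since $\W(T)$ is the matrix of $\rho\mapsto T\rho T^\dagger$ in fixed bases, $\W$
preserves composition and identities, and $\W(cT)=|c|^2\W(T)$. It preserves
tensor products and symmetries because $A_{u\oplus v}=A_u\otimes A_v$. In the
bases of matrix units, the same map has matrix $T\otimes\overline T$, and this
determines $T$ up to an invertible scalar.
\end{proof}

It remains to compare generators. The first lemma below handles the Clifford
operators, and the second handles the list in Lemma~\ref{lem:gens}.

\begin{lemma}\label{lem:clifford}
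A unitary $T$ on $n$ qudits is Clifford if and only if $\W(T)=\I(f)$ for an
affine symplectomorphism $f$.
\end{lemma}

\begin{proof}
Let $f(u)=gu+b$ be an affine symplectomorphism. By~\eqref{eq:A},
\[
A_{f(u)}=p^{-n}\sum_w\chi(\omega(u,w))\,\chi(\omega(b,gw))\,D_{gw}.
\]
So, by Fourier inversion, $TA_uT^\dagger=A_{f(u)}$ holds for all $u$ exactly when
\begin{equation}\label{eq:cov}
TD_wT^\dagger=\chi(\omega(b,gw))\,D_{gw}\qquad\text{for all }w.
\end{equation}
A unitary satisfying~\eqref{eq:cov} is Clifford. Conversely, if $T$ is Clifford,
then $TD_wT^\dagger=\lambda(w)D_{g(w)}$ for some phases $\lambda(w)$ and some
function $g$. Conjugating the product rule for Weyl operators by $T$ shows that
$g$ is additive, hence $\F_p$-linear, and that
\[
\frac{\lambda(v+w)}{\lambda(v)\lambda(w)}
=\chi\Big(\frac{\omega(gv,gw)-\omega(v,w)}2\Big).
\]
Exchanging $v$ and $w$ fixes the left side and inverts the right side. As $p$ is
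odd, both sides are $1$. Thus $g$ preserves $\omega$, so it is invertible, and
$\lambda$ is a character of $E_n$. Every character has the form
$w\mapsto\chi(\omega(b,gw))$ for some $b$, which gives~\eqref{eq:cov}.
\end{proof}

\begin{lemma}\label{lem:table}
We have $\W(T)\propto\I(R)$ for each of the following pairs:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
R&\tau_b&P_M&S_Q&F&o&o^\circ\\\hline
T&D_b&\sum_t\ket{Mt}\bra t&\sum_t\chi(t\cdot Qt/2)\ket t\bra t&
\mathcal F:=p^{-1/2}\sum_{a,b}\chi(ab)\ket a\bra b&\ket0&\bra0
\end{array}
\]
\end{lemma}

\begin{proof}
The product rule gives $D_bD_wD_b^\dagger=\chi(\omega(b,w))D_w$, which
is~\eqref{eq:cov} for $\tau_b$. For the others we use the last expression
in~\eqref{eq:A}. For $P_M$, substitute $s'=Ms$. For $S_Q$, conjugation multiplies
the term indexed by $s$ by $\chi(Qz\cdot s)$. For $F$,
\[
\bra a\mathcal FA_{(x,z)}\mathcal F^\dagger\ket b
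=\chi(z(a-b))\cdot\frac1p\sum_s\chi\Big(s\Big(x+\frac{a+b}2\Big)\Big)
=\bra aA_{(z,-x)}\ket b.
\]
Finally, $\ket0\bra0=\frac1p\sum_xA_{(x,0)}$ and
$\bra0A_{(x,z)}\ket0=\delta_{z,0}$.
\end{proof}

\begin{theorem}\label{thm:stab}
For every odd prime $p$, there is an isomorphism of props
\[
H:\AffLagRel_{\F_p}\to\Stab_p,\qquad\text{determined by}\qquad
\W(H(R))\propto\I(R).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:I} and Lemma~\ref{lem:wigner}, both props embed in $\PMat_{p^2}$. It
suffices to show that their images, which are subprops, coincide.

The prop $\Stab_p$ is generated by the Clifford operators, $\ket0$ and $\bra0$.
By Lemmas~\ref{lem:clifford} and~\ref{lem:table}, their Wigner matrices lie in
the image of $\I$. Hence $\W(\Stab_p)\subseteq\I(\AffLagRel_{\F_p})$.

By Lemma~\ref{lem:gens}, the top row of the table generates $\AffLagRel_{\F_p}$.
The bottom row lies in $\Stab_p$, since its four kinds of unitary are Clifford by
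Lemma~\ref{lem:clifford}. This gives the reverse inclusion.
\end{proof}

\begin{remark}
This $H$ is the mapping of~\cite{CK}. There the bijection on states is specified
by sending $o$, $\tau_{(0,1)}$, $F$, $S_1$ and $P_M$, for
$M(z_1,z_2)=(z_1,z_1+z_2)$, to $\ket0$ and the boost, Fourier, phase-shift and
controlled-boost gates, and the empty scalar to $0$. These are the values of $H$,
by Lemma~\ref{lem:table}. Furthermore, the cap $\eta_n:=\sum_t\bra{t,t}$ of the
$Z$ observable satisfies
\[
\eta_n\,(A_{(x',z')}\otimes A_{(x,z)})\,\eta_n^\dagger
=p^n\,\delta_{x',-x}\,\delta_{z',z},
\]
so $H(\epsilon_n)=\eta_n$. Applying $H$ to~\eqref{eq:uncurry} gives
$H(R)=(1_m\otimes\eta_n)\circ(H(\widehat R)\otimes1_n)$, which is how the
bijection is extended to all morphisms in~\cite{CK}.
\end{remark}

\section{Further work}

The functor $\W$ forgets the phase of a scalar but keeps its modulus, and the
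proof of Lemma~\ref{lem:count} gives the exact constant $|K|$. Tracking these
constants might give an equally direct description of stabilizer circuits modulo
phases only.

One could also try to adapt the argument to odd composite dimensions. The main
obstacle is Lemma~\ref{lem:normal} and its use in Lemma~\ref{lem:gens}, where we
choose complements and bases of subspaces. The restriction to odd dimensions
cannot simply be dropped, since qubit stabilizer theory and the toy theory have
different phase groups~\cite{CES}.

\end{document}
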